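\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\begin{document}

\title[Bounded $uo$-completeness]{Bounded $uo$-completeness without the universal completion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of M.A.~Taylor states that a Banach lattice is (sequentially) boundedly $uo$-complete iff it is (sequentially) monotonically complete. Both the original proof and its recent simplification by E.~Bilokopytov pass through the universal completion. We give a short proof inside the lattice itself, using only the distributive laws and the Archimedean property. The same argument handles nets and sequences, and the norm need not be complete.
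\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that norm bounded $uo$-Cauchy nets in a Banach lattice have $uo$-limits precisely when norm bounded increasing positive nets have suprema, and likewise for sequences. The result is \cite[Theorems 2.5 and 2.6]{Tay}; it completed work begun in \cite{GX} and continued in \cite{GLX}.

In one direction, we show that the limit of a positive $uo$-Cauchy net is its limit inferior. In the other, we show that an increasing net which is not $uo$-Cauchy tends to infinity on some nonzero principal ideal. If the net is norm bounded, this ideal contains a disjoint sequence with unbounded norms. Truncating the net by that sequence gives a norm bounded increasing $uo$-Cauchy net with no upper bound.

\subsection{Notation}
Every vector lattice below is Archimedean, as normed lattices automatically are. As in \cite{Tay}, $x_\alpha\xrightarrow{o}x$ means that there is a net $d_\gamma\downarrow0$, with its own index set, such that each $d_\gamma$ dominates $|x_\alpha-x|$ for all large $\alpha$. A net \term{uo-converges} to $x$, in symbols $x_\alpha\xrightarrow{uo}x$, when $|x_\alpha-x|\wedge u\xrightarrow{o}0$ for each $u\in X_+$. It is \term{uo-Cauchy} when the double net $(x_\alpha-x_\beta)$ $uo$-converges to zero. Order limits are $uo$-limits, and $uo$-convergence respects sums and differences.

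A normed lattice $X$ is \term{(sequentially) boundedly uo-complete} if each norm bounded $uo$-Cauchy net (sequence) has a $uo$-limit in $X$. It is \term{Levi}, or \term{monotonically complete}, if each norm bounded increasing net in $X_+$ has a supremum. It is \term{$\sigma$-Levi} if this holds for sequences.

We use two textbook facts without comment; see \cite[Chapter 1]{AB03}. First, existing suprema commute with translation, with $\cdot\vee z$, and with $\cdot\wedge z$. Second, $X$ is ($\sigma$-)order complete as soon as each order bounded increasing net (sequence) in $X_+$ has a supremum.

\section{Boundedly uo-complete normed lattices}

Gao, Leung and Xanthos \cite[Proposition 3.1]{GLX} deduced bounded $uo$-completeness from the Levi property by means of the weak Fatou property. They proved the converse when the order continuous dual separates points. Taylor removed this hypothesis by working in the universal completion $X^u$ and invoking a theorem of Abramovich and Wickstead \cite[Theorems 2.3 and 2.4]{AW97}, by which the Levi property may be tested on laterally increasing nets.

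The closest work to ours is that of Bilokopytov \cite{Bil}, who unified and simplified the proofs in \cite{AW97} and \cite{Tay}. His argument uses $X^u$, Azouzi's theorem \cite{Az} that $X^u$ is $uo$-complete, and a separate characterization of monotone boundedness \cite[Theorem 5.1]{Bil}. It also yields lateral and quantitative statements, which we do not address. Our proof uses none of these results. It needs no weak Fatou property, no band projections and no maximal disjoint families.

The first lemma is standard (for (i), see \cite[Lemma 2.1]{LC}); we prove it to keep the argument self-contained.

\begin{lemma}\label{standard}
Let $(x_\alpha)$ be an increasing net in the positive cone of a vector lattice.
\begin{enumerate}
\item If $(x_\alpha)$ is order bounded, then it is $uo$-Cauchy.
\item If $x_\alpha\xrightarrow{uo}x$, then $x_\alpha\uparrow x$.
\end{enumerate}
\end{lemma}

\begin{proof}
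(i) Let $B$ be the set of upper bounds of the net. The vectors $b-x_\alpha$, with $b\in B$ and $\alpha$ arbitrary, are positive and directed downwards, and $|x_\beta-x_{\beta'}|\leq b-x_\alpha$ for $\beta,\beta'\geq\alpha$. If $z$ is below all of them, then $B-z\subseteq B$. Hence $kz\leq b$ for all $k\in\mathbb N$ and $b\in B$, so $z\leq0$. Their infimum is therefore $0$.

(ii) Let $w=(x_\alpha-x)^+$ for some $\alpha$, or $w=(x-b)^+$ for some upper bound $b$ of the net. In either case $w=|x_\beta-x|\wedge w$ for all large $\beta$, so $w=0$.
\end{proof}

The conclusion of the next lemma is also known. It is reached in \cite[Section 3.2]{Az} through the sup-completion, and it follows from the description of dominable sets in \cite[Theorem 7.37]{AB03}, as used in \cite[Proposition 2.3]{Tay}. Here it comes from a single inequality.

\begin{lemma}\label{infinite}
Let $X$ be a ($\sigma$-)order complete vector lattice, and $(x_\alpha)$ an increasing net (sequence) in $X_+$ which is not $uo$-Cauchy. Then there is $v>0$ such that
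\begin{equation}\label{fill}
x_\alpha\wedge w\uparrow w\quad\text{whenever } 0\leq w\leq kv \text{ for some } k\in\mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in X_+$, the net $d_\alpha=\sup_{\beta\geq\alpha}\,[(x_\beta-x_\alpha)\wedge u]$ decreases, and $|x_\beta-x_{\beta'}|\wedge u\leq d_\alpha$ for $\beta,\beta'\geq\alpha$. We can therefore fix $u$ with $v:=\inf_\alpha d_\alpha>0$. Note that $v\leq u$.

Put $s_k=\sup_\alpha\,(x_\alpha\wedge ku)$ for $k\geq0$. For $\beta\geq\alpha$,
\[
(x_\alpha\wedge ku)+\big((x_\beta-x_\alpha)\wedge u\big)\leq x_\beta\wedge(k+1)u\leq s_{k+1}.
\]
The supremum over $\beta$ gives $(x_\alpha\wedge ku)+v\leq s_{k+1}$, and then the supremum over $\alpha$ gives $s_k+v\leq s_{k+1}$. Thus $kv\leq s_k$ for all $k$. If $0\leq w\leq kv$, then
\[
x_\alpha\wedge w=(x_\alpha\wedge ku)\wedge w\uparrow s_k\wedge w=w.\qedhere
\]
\end{proof}

We can now prove Taylor's theorem.

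\begin{theorem}\label{main}
Let $X$ be a Banach lattice or, more generally, a normed lattice. TFAE:
\begin{enumerate}
\item $X$ is ($\sigma$-)Levi;
\item $X$ is (sequentially) boundedly $uo$-complete;
\item Each norm bounded increasing $uo$-Cauchy net (sequence) in $X_+$ has a supremum.
\end{enumerate}
\end{theorem}

\begin{proof}
We write the proof for nets. For sequences, let $\alpha$ and $\beta$ range over $\mathbb N$. The auxiliary nets $(y_\alpha)$ below are then sequences, and completeness is needed only for countable sets.

Order bounded sets are norm bounded, so (i) implies that $X$ is ($\sigma$-)order complete. By Lemma~\ref{standard}(i), so does (iii).

\smallskip
(i)$\Rightarrow$(ii): Let $(x_\alpha)$ be norm bounded and $uo$-Cauchy. Since $|x_\alpha^\pm-x_\beta^\pm|\leq|x_\alpha-x_\beta|$, we may assume that $x_\alpha\geq0$. The net $y_\alpha=\inf_{\beta\geq\alpha}x_\beta$ increases and satisfies $0\leq y_\alpha\leq x_\alpha$, so $y_\alpha\uparrow x$ for some $x\in X$. For $u\in X_+$,
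\[
0\leq(x_\alpha-y_\alpha)\wedge u=\sup_{\beta\geq\alpha}\,[(x_\alpha-x_\beta)\wedge u].
\]
Any vector that dominates $|x_\alpha-x_\beta|\wedge u$ for all $\alpha,\beta\geq\alpha_0$ therefore dominates $(x_\alpha-y_\alpha)\wedge u$ for all $\alpha\geq\alpha_0$. Hence $x_\alpha-y_\alpha\xrightarrow{uo}0$, and so $x_\alpha\xrightarrow{uo}x$.

\smallskip
(ii)$\Rightarrow$(iii) is Lemma~\ref{standard}(ii).

\smallskip
(iii)$\Rightarrow$(i): Let $0\leq x_\alpha\uparrow$ with $\|x_\alpha\|\leq1$. It is enough to show that $(x_\alpha)$ is $uo$-Cauchy. Suppose it is not, and take $v$ as in Lemma~\ref{infinite}, scaled so that $\|v\|>1$.

We first find a disjoint sequence below $v$. Fix $\alpha$. Since $\|v\|>\|x_\alpha\|$, we have $0<(v-x_\alpha)^+\leq v$. By \eqref{fill},
\[
(x_\beta-v)^+\wedge v=\big((x_\beta\wedge2v)-v\big)^+\uparrow v,
\]
so $(v-x_\alpha)^+\wedge(x_\beta-v)^+>0$ for some $\beta\geq\alpha$. Recursively, choose $\alpha_1\leq\alpha_2\leq\cdots$ with
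\[
u_n:=(v-x_{\alpha_n})^+\wedge(x_{\alpha_{n+1}}-v)^+>0.
\]
For $m>n$ we have $u_m\leq(v-x_{\alpha_{n+1}})^+$ and $u_n\leq(v-x_{\alpha_{n+1}})^-$, so the $u_n$ are pairwise disjoint.

Now put
\[
w_n=\frac{n\,u_n}{\|u_n\|}\qquad\text{and}\qquad y_\alpha=\sup_n\,(x_\alpha\wedge w_n).
\]
The net $(y_\alpha)$ increases, and it is norm bounded because $0\leq y_\alpha\leq x_\alpha$. It has no upper bound: by \eqref{fill}, such a bound would dominate every $w_n$, whereas $\|w_n\|=n$. By (iii), $(y_\alpha)$ is not $uo$-Cauchy.

Apply Lemma~\ref{infinite} to $(y_\alpha)$ to get $v'>0$. Since $y_\alpha\wedge v'\uparrow v'$, there is $n$ with $z:=w_n\wedge v'>0$. This $z$ is disjoint from $w_m$ for $m\neq n$. Hence, for every $k\in\mathbb N$,
\[
kz=\sup_\alpha\,(y_\alpha\wedge kz)=\sup_{\alpha,m}\,(x_\alpha\wedge w_m\wedge kz)\leq w_n,
\]
which contradicts the Archimedean property.
\end{proof}

\begin{remark}
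The infima $\inf_{\beta\geq\alpha}x_\beta$ are the usual device from Fatou's lemma. They occur in the proof of \cite[Proposition 3.1]{GLX}, where they serve to estimate the norms of order limits of truncations. Applying them to the $uo$-Cauchy net itself makes that estimate unnecessary. The idea of testing the Levi property on disjoint vectors is that of \cite{AW97}, and the deduction of order completeness from Lemma~\ref{standard}(i) is as in \cite[Proposition 2.24]{Tay2}.
\end{remark}

\begin{remark}
The proof of (i)$\Rightarrow$(ii) uses only that the solid hull of a bounded set is bounded. It therefore shows that every ($\sigma$-)Levi locally solid vector lattice is (sequentially) boundedly $uo$-complete, with boundedness understood topologically. Compare \cite[Section 2]{Tay2}, where the Fatou property is assumed as well.
\end{remark}

\end{document}
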